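# The small-diffusion limit of the principal eigenvalue for general drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the principal Dirichlet eigenvalue of $-D\Delta-b\cdot\nabla+V$ as $D\to0$, without assuming that $b$ is a gradient or that its flow is hyperbolic. In every dimension we prove upper and lower variational bounds, which can differ only through a discontinuity of Lyapunov exponents. In the plane, when the zeros of $b$ are nondegenerate, we prove that the limit exists and compute it. It is not always given by the topological pressure. In dimension three we show that the limit can fail to exist, even for a real-analytic drift without zeros.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded smooth domain, $b\in C^1(\bar\Omega;\mathbb R^d)$ and $V\in C(\bar\Omega)$. Let $\lambda(D)$ be the principal eigenvalue of
$$-D\Delta\varphi-b\cdot\nabla\varphi+V\varphi=\lambda\varphi\ \text{ in }\Omega,\qquad \varphi=0\ \text{ on }\partial\Omega .$$
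Does $\lambda(D)$ converge as $D\to0$, and to what? The question goes back to Ventcel', Friedman [F] and Devinatz–Ellis–Friedman [DEF].

Extend $b$ and $V$ to $\mathbb R^d$ with compact support. Write $b'$ for the Jacobian matrix and $\phi^t$ for the flow. Let $K$ be the set of points whose whole orbit lies in $\bar\Omega$. **We assume throughout that $\emptyset\ne K\subset\Omega$.** For an invariant probability measure $\mu$ on $K$, let $h(\mu)$ be its entropy and $\chi(\mu)$ the integrated sum of its positive Lyapunov exponents. Put
$$\lambda_P=\inf_\mu\Big\{\int V\,d\mu+\chi(\mu)-h(\mu)\Big\}.$$

### Previous results

* For $b=2\alpha\nabla m$, the limit was found by Chen–Lou [CL] (Neumann conditions) and Peng–Zhang–Zhou [PZZ] (Dirichlet and Robin conditions). An interior critical point $x$ with Hessian eigenvalues $\kappa_i$ contributes $V(x)+\alpha\sum(|\kappa_i|+\kappa_i)$, which equals $V(x)+\chi(\delta_x)$. Their method uses self-adjointness.
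* Kifer [K1, K2] proved the *pressure formula* $\lambda(D)\to\lambda_P$ under uniform hyperbolicity assumptions on the recurrent set. Koresski [Kor] treats degenerate zeros on the circle.
* K. Zhang [Z] recently found a one-dimensional Neumann problem with no limit. That example relies on the drift being only Lipschitz.

To my knowledge, it was not known whether the limit exists for every smooth drift.

### Bounds in every dimension

A *$\zeta$-orbit* is a continuous path $\gamma$ in $\bar\Omega$ such that
$$\Big|\gamma(t)-\gamma(s)-\int_s^tb(\gamma)\Big|\le\zeta\qquad(0\le t-s\le1).$$
An *$n$-path* is an $e^{-\sqrt n}$-orbit on $[0,n^2]$. Its *windows* are the intervals $I_j=[jn,(j+1)n]$, $0\le j<n$. Let $A_\gamma(I)$ be the propagator of $\dot v=b'(\gamma(t))v$ across $I$, and set
$$J(A)=\max_{0\le k\le d}\|\wedge^kA\|,\qquad \chi_n(\gamma)=n^{-2}\sum_j\log J(A_\gamma(I_j)).$$
Let $\underline\chi(\mu)$ be the infimum of $\liminf\chi_n(\gamma)$ over all sequences of $n$-paths, with $n\to\infty$ along any subsequence, whose empirical measures tend to $\mu$. It is $+\infty$ if there is no such sequence. Thus $\underline\chi$ is the sum of the positive exponents as seen by very accurate pseudo-orbits.

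**Theorem A.**

1. If $b\in C^1$, then $\displaystyle\limsup_{D\to0}\lambda(D)\le\lambda_P$.
2. If $b\in C^\infty$, then $\displaystyle\liminf_{D\to0}\lambda(D)\ge\inf_\mu\Big\{\int V\,d\mu+\underline\chi(\mu)-h(\mu)\Big\}$.

Let $\mathcal R$ be the chain recurrent set of the flow on $K$.

**Corollary.** Let $b\in C^\infty$. Suppose that $\mathcal R$ has a dominated splitting $E\oplus F$, of locally constant and possibly zero dimensions. Suppose that every ergodic measure has exponents $\le0$ in $E$ and $\ge0$ in $F$. Then $\lambda(D)\to\lambda_P$ for every $V$.

This covers the uniformly hyperbolic case. It also covers partially hyperbolic flows with zero central exponents, and all flows without positive exponents.

### The plane

Let $d=2$. The ergodic measures are carried by zeros $p$ and periodic orbits $\Gamma$. Hence $\lambda_P$ is the infimum of the numbers
$$V(p)+\sum_{\kappa\in\operatorname{spec}b'(p)}(\operatorname{Re}\kappa)^+,\qquad \langle V\rangle_\Gamma+\big(\langle\operatorname{div}b\rangle_\Gamma\big)^+,$$
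where eigenvalues are counted with multiplicity and brackets denote time averages.

A *connection* is an orbit in $K$ from a saddle to a saddle, possibly the same one. A *circuit* is a cyclic sequence of connections $p_1\to p_2\to\dots\to p_m\to p_1$, with repetitions allowed. At each $p_i$ it turns left or right. Let $u_i>0>-s_i$ be the eigenvalues at $p_i$. Numbers $t_i>0$ are *admissible* if, for each $i\in\mathbb Z/m$, at least one of the following holds:

* **(free link)** $s_it_i\ge1$ and $u_{i+1}t_{i+1}\ge1$;
* **(rigid link)** $s_it_i=u_{i+1}t_{i+1}$, and the circuit turns the same way at $p_i$ and $p_{i+1}$.

Taking the infimum over all circuits and admissible times, with $\inf\emptyset=+\infty$, put
$$\lambda_{\rm net}=\inf\frac{\sum_i\big[V(p_i)t_i+(u_it_i-1)^+\big]}{\sum_it_i}.$$

**Theorem B.** Let $d=2$ and $b\in C^\infty$, with $\det b'\ne0$ at every zero of $b$ in $\Omega$. Then
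$$\lim_{D\to0}\lambda(D)=\min\{\lambda_P,\lambda_{\rm net}\}.$$

Nothing is assumed about the periodic orbits or the connections. For example, a homoclinic loop at $p$ contributes $V(p)+(u-s)^+$, whereas $p$ itself contributes $V(p)+u$. So the pressure formula fails if the loop is the only connection, $u\ne s$, and $V$ has a sufficiently deep and narrow well at $p$.

### Nonexistence of the limit

**Theorem C.** There are a bounded domain $\Omega\subset\mathbb R^3$ with analytic boundary, a real-analytic $V$, and a continuous family $b_\alpha$, $\alpha\in[0,1]$, of real-analytic drifts without zeros on $\bar\Omega$, such that:

1. for almost every $\alpha$, $\lambda(D)\to\lambda_P\ge1$;
2. for a residual set of $\alpha$, $\displaystyle\liminf_{D\to0}\lambda(D)=0$ and $\displaystyle\limsup_{D\to0}\lambda(D)\ge1$.

In every dimension $d\ge4$ there is a real-analytic drift for which $\lambda(D)$ has no limit with $V\equiv0$.

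We do not treat Robin conditions, invariant sets that touch the boundary, or general degenerate planar zeros.

**Sources of ideas.** Theorem A(1) is a noisy counterpart of Young's bound for deterministic escape rates [You]. The use of Yomdin's theory follows Kozlovski [Koz] and Cowieson–Young [CY]. Baladi–Bonatti–Schmitt [BBS] showed that heteroclinic cycles can spoil deterministic escape-rate formulas. The mechanism behind $\lambda_{\rm net}$, namely memory of sides and costly long stays at saddles, was identified for transition probabilities by Bakhtin [B] and Bakhtin–Chen–Pajor-Gyulai [BCP]. Section 5 uses the complexification method of Herman and Sorets–Spencer [SS].

## 2. Preliminaries

Put $r=\sqrt{2D}$ and $\ell=\log(1/r)$. Let $dX=b(X)\,dt+r\,dW$, and let $\tau$ be the exit time from $\Omega$. For the positive eigenfunction $\varphi$ and any bounded stopping time $\sigma$,
$$\varphi(x)=\mathbb E_x\big[e^{\int_0^\sigma(\lambda-V(X))}\varphi(X_\sigma);\ \sigma<\tau\big].\tag{1}$$
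Evaluating at a maximum of $\varphi$ gives
$$e^{-\lambda T}\le\sup_x\mathbb E_x\big[e^{-\int_0^TV(X)};\ \tau>T\big].\tag{2}$$

We use three standard facts.

**(P1)** For $T\ge1$, the probability that $\tau>T$ and $X$ is not a $\zeta$-orbit on $[0,T]$ is at most $CTe^{-c\zeta^2/r^2}$.

**(P2)** The density of $X_1$ is at most $Cr^{-d}$. This is Nash's estimate, whose constant depends only on $d$ and $\|\operatorname{div}b\|_\infty$.

**(P3)** Let $Z$ be compact and disjoint from $\mathcal R$. For small $\zeta$, the times at which a $\zeta$-orbit of any duration lies in $Z$ are covered by $C_Z$ unit intervals. Indeed, $Z$ is covered by finitely many balls, none of which can be revisited after a time $\ge1$.

## 3. Proof of Theorem A

### 3.1 Following a true orbit

Put $A_s=d\phi^{T-s}(\phi^sx)$ and
$$\Sigma_T(x)=\int_0^TA_sA_s^*\,ds,\qquad G_T=\tfrac12\log\det\Sigma_T .$$

**Lemma 1.** There is $c_0>0$ with the following property. For each $T\ge1$, all sufficiently small $r$, all $x\in K$ and all $|y-x|\le r$,
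$$\mathbb P_y\Big(|X_T-\phi^Tx|\le r,\ \sup_{t\le T}|X_t-\phi^tx|\le r\ell^{1/4}\Big)\ge c_0e^{-G_T(x)}.$$
Moreover, $\limsup_{T\to\infty}T^{-1}\int G_T\,d\mu\le\chi(\mu)$ for every ergodic $\mu$.

*Proof.* Write $y=x+rv$. As $r\to0$, the process $(X_t-\phi^tx)/r$ converges to the solution of
$$dY=b'(\phi^tx)Y\,dt+dW,\qquad Y_0=v.$$
The convergence is in probability, uniformly in $t\le T$, $x$ and $v$. The variable $Y_T$ is Gaussian with mean $A_0v$ and covariance $\Sigma_T$.

Integrating over $[T-1,T]$ and over $[0,1]$ gives $\Sigma_T\ge cI$ and $\Sigma_T\ge cA_0A_0^*$, with $c$ independent of $T$. Hence $|\Sigma_T^{-1/2}(w-A_0v)|\le C$ for $|w|\le1$. The density of $Y_T$ is therefore at least $ce^{-G_T}$ on the unit ball. This proves the first claim.

For the second, $B_t(y)=d\phi^t(\phi^{-t}y)^*$ is a cocycle over $\phi^{-t}$ with the same exponents $\chi_i$ as $d\phi^t$. By Oseledets' theorem, for $\mu$-a.e. $y$ there is an orthonormal basis with $|B_tf_i|=e^{(\chi_i+o(1))t}$. Hadamard's inequality gives
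$$\det\Sigma_T(\phi^{-T}y)\le\prod_i\int_0^T|B_tf_i|^2\,dt=e^{2T(\chi(\mu)+o(1))}.$$
Since $G_T\le CT$, Fatou's lemma concludes the proof. ∎

*Proof of Theorem A(1).* By ergodic decomposition it suffices to consider an ergodic $\mu$. Write $\chi=\chi(\mu)$ and $h=h(\mu)$, and fix $\delta>0$. Choose $T$ so that $\phi^T$ is ergodic, which excludes only countably many values, and so that
$$\int G_T\,d\mu-\log c_0\le T(\chi+\delta).$$
For large $m$, the points $x\in K$ satisfying
$$\sum_{j<m}\big(G_T(\phi^{jT}x)-\log c_0\big)\le mT(\chi+2\delta),\qquad \int_0^{mT}V(\phi^tx)\,dt\le mT\Big(\int V d\mu+\delta\Big)$$
form a set of measure at least $1/2$.

Fix a small $r$. By Katok's entropy formula [Ka, Theorem 1.1], for large $m$ this set contains $e^{mT(h-\delta)}$ points that are $(m,3r)$-separated for $\phi^T$. A fraction $c_r>0$ of them lie in one ball $B(y,r)$.

For each such point $x$, consider the event that $X$, started at $y$, follows the orbit of $x$ through $m$ successive applications of Lemma 1. These events are disjoint, and each has probability at least $e^{-mT(\chi+2\delta)}$. On them $X$ stays in a fixed compact subset of $\Omega$. Hence (1) gives
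$$\max\varphi\ge c_r'\exp\Big[mT\Big(\lambda-\int Vd\mu-\chi+h-5\delta\Big)\Big].$$
Let $m\to\infty$, then $r\to0$, then $\delta\to0$. ∎

### 3.2 Expansion forces escape

We use the Yomdin–Gromov lemma [Yom, G]. *Suppose that the derivatives of orders $1,\dots,q$ of $f:[0,1]^k\to\mathbb R^d$, $k\le d$, are bounded by $M\ge1$. Then the preimage of any unit ball is covered by the images of at most $C(q,d)M^{k/q}$ maps $\psi:[0,1]^k\to[0,1]^k$ for which the same derivatives of $f\circ\psi$ are bounded by $1$.*

**Lemma 2.** Let $b\in C^\infty$ and $\delta>0$. There are $\rho,C>0$ such that, for all $r,n,x$ and all Borel sets $B_j$ of diameter at most $\rho$,
$$\mathbb E_x\big[J(A_X([0,n]));\ X_j\in B_j\text{ for }1\le j\le n\big]\le Cr^{-d}e^{\delta n}.$$

*Proof.* Let $\Phi_{s,t}$ be the stochastic flow. The noise is additive, so its derivative is $A_X([s,t])$. For the same reason
$$\|d\Phi_{s,s+m}\|\le e^{C_0m},\qquad\|d^i\Phi_{s,s+m}\|\le C(i,m),$$
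independently of $W$ and $r$.

Fix $q$ and $m$, and dilate space by $1/\rho$. For small $\rho$, the derivatives of orders $2,\dots,q$ become at most $1$. Apply the Yomdin–Gromov lemma every $m$ time units, starting from a $k$-dimensional coordinate cube of side $\rho$. The part of the cube satisfying $\Phi_{1,j}(y)\in B_j$ for all $j$ then has an image under $\Phi_{1,n}$ of $k$-volume at most
$$C\big[C'(q,d)e^{C_0md/q}\big]^{n/m}.$$
Choose $q$, then $m$, then $\rho$, so that this is at most $Ce^{\delta n}$.

The area formula and Fubini's theorem, applied to every coordinate $k$-plane and every $k$, give
$$\int_{\{y:\ \Phi_{1,j}(y)\in B_j\ \forall j\}}J(d\Phi_{1,n}(y))\,dy\le Ce^{\delta n}$$
for every noise path. Now use (P2), the independence of $X_1$ and $\Phi_{1,\cdot}$, and the bound $J(A_X([0,1]))\le C$. ∎

*Proof of Theorem A(2).* Take $n=\lfloor\ell^2/4\rfloor$ and $T=n^2$ in (2). By (P1), the surviving paths that are not $n$-paths contribute at most $e^{Cn^2-c/r}$, which is negligible.

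For an $n$-path put $\nu_\gamma=n^{-2}\sum_{j=1}^{n^2}\delta_{\gamma(j)}$. The limit points $\nu$ of these measures form a compact set of $\phi^1$-invariant measures on $K$. If $\nu_\gamma\to\nu$, the empirical measures of $\gamma$ tend to $\mu=\int_0^1\phi^t_*\nu\,dt$. Since entropy is affine, $h_\nu(\phi^1)=h(\mu)$.

Fix $\delta$ and such a $\nu$. Take a finite partition $\mathcal P$ of diameter at most $\rho$ with $\nu$-null boundaries. Choose $m$ with $H_\nu(\bigvee_{j<m}\phi^{-j}\mathcal P)\le m(h(\mu)+\delta)$. There is a neighbourhood $U$ of $\nu$ such that, for large $n$, the $n$-paths with $\nu_\gamma\in U$ have two properties.

* They satisfy $n^{-2}\int V(\gamma)+\chi_n(\gamma)\ge\int Vd\mu+\underline\chi(\mu)-\delta$. This follows from the definition of $\underline\chi$.
* They have at most $e^{n^2(h(\mu)+3\delta)}$ different $\mathcal P$-itineraries. Indeed, the empirical distribution of $m$-blocks in each itinerary has entropy at most $m(h(\mu)+2\delta)$, so the usual counting of types applies.

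By Lemma 2 and the Markov property, for each itinerary $\omega$ and small $r$,
$$\mathbb E_x\big[e^{n^2\chi_n(X)};\ X\text{ has itinerary }\omega\big]\le(Cr^{-d}e^{\delta n})^n\le e^{2\delta n^2}.$$
The paths with $\nu_X\in U$ therefore contribute to (2) at most
$$\exp\Big[-n^2\Big(\int Vd\mu+\underline\chi(\mu)-h(\mu)-6\delta\Big)\Big].$$
Finitely many neighbourhoods $U$ account for all $n$-paths when $n$ is large. Let $D\to0$ and then $\delta\to0$. ∎

*Proof of the Corollary.* Extend $F$ continuously near $\mathcal R$. Let $g=\operatorname{tr}(\Pi_Fb')$, where $\Pi_F$ is the orthogonal projection onto $F$. By (P3), all but boundedly many windows of an $n$-path lie in any prescribed neighbourhood of $\mathcal R$. In such a window, domination keeps the image of $F$ under the propagator in a thin cone around $F$. Thus $\log J(A_\gamma(I_j))\ge\int_{I_j}g(\gamma)-\delta n$. It follows that $\underline\chi(\mu)\ge\int g\,d\mu=\chi(\mu)$, and the two bounds of Theorem A give the result. ∎

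## 4. Proof of Theorem B

In this section $\zeta=r\ell^{1/4}$ and $\lambda_0=\min\{\lambda_P,\lambda_{\rm net}\}$. On time intervals of length $O(\ell)$, the probability in (P1) tends to zero. In §4.3 we need it to be smaller than every power of $r$, so **in §4.3 we take $\zeta=r\ell$ instead**. The local estimates of §4.1 hold for both choices.

### 4.1 Passing a saddle

Averaging the defect over unit time intervals shows that every $\zeta$-orbit is $O(\zeta)$-close to a $C^1$ path with $|\dot\gamma-b(\gamma)|=O(\zeta)$. Geometric statements below refer to this smoothed path.

Around each saddle take a small box $|\xi|,|\eta|\le\kappa$ in coordinates that straighten the invariant manifolds. In the box,
$$\dot\xi=\xi\big(u+O(|\xi|+|\eta|)\big)+O(\zeta),\qquad \dot\eta=-\eta\big(s+O(|\xi|+|\eta|)\big)+O(\zeta).\tag{3}$$
Take the boxes so small that each connection meets them only in its initial and final arcs, and spends time at least $1$ between them.

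A *passage* is a maximal time interval spent in a box. It is *complete* if it is not cut off by an end of the path. During a passage of length $O(\ell)$, $|\eta|$ decays exponentially forwards in time and $|\xi|$ backwards, up to errors $O(\zeta)$. So $\int(|\xi|+|\eta|)=O(1)$. Variation of constants then gives, for a complete passage of length $T'$,
$$\xi_{\rm in}=\pm e^{-uT'+O(1)}+O(\zeta),\qquad\eta_{\rm out}=\pm e^{-sT'+O(1)}+O(\zeta).\tag{4}$$
For a left turn, both main terms point to the left of the corresponding separatrix. For a right turn, both point to the right.

The transition along a connection is smooth and preserves sides. Suppose two complete passages, of lengths $T_i$ and $T_{i+1}$, are joined along a connection, and let $\epsilon_i,\epsilon_{i+1}=\pm1$ record their turns. Then
$$\epsilon_ie^{-s_iT_i+O(1)}=\epsilon_{i+1}e^{-u_{i+1}T_{i+1}+O(1)}+O(\zeta).\tag{5}$$

### 4.2 The upper bound

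By Theorem A(1), it suffices to prove $\limsup\lambda(D)\le\lambda_{\rm net}$. Take a circuit with admissible times. If no link is free, scale the times up until one becomes free. This does not change the value of the quotient.

Cut the circuit at all its free links into *stretches*. After multiplying all times by a factor arbitrarily close to $1$, each stretch $p_1,\dots,p_m$ satisfies
$$u_1t_1>1,\qquad s_it_i=u_{i+1}t_{i+1}<1\quad(i<m),\qquad s_mt_m>1.$$
Let $e$ and $e'$ be its incoming and outgoing connections. Let $z_e$ be the point where $e$ leaves its initial box. Start $X$ anywhere in $\bar B(z_e,C_2\zeta)$ and require the following in succession.

1. In unit time, $X$ moves to within $r$ of $\phi^1z_e$.
2. It follows the orbit of $z_e$, as in Lemma 1, for time $(t_1-1/u_1)\ell+O(1)$.
3. In unit time, it moves by $O(\zeta)$ to a point with $\xi=\pm C_1\zeta+O(r)$, on the side of the prescribed exit.
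4. It is then a $\zeta$-orbit until the end of the stretch.

For steps 1 and 3 it suffices, by Gronwall's lemma, that $W$ stay within a small constant of a suitable path with derivative $O(\zeta/r)$. By the Cameron–Martin theorem this has probability at least $e^{-O(\sqrt\ell)}$.

Since $\phi^tz_e\to p_1$, Lemma 1 with $\mu=\delta_{p_1}$ shows that step 2 has probability at least $e^{-(u_1t_1-1+\delta)\ell}$, for any fixed $\delta>0$. Step 4 has probability $1-o(1)$.

If $C_1$ is large, (3) shows that the first passage lasts $t_1\ell+O(\log\ell)$ and ends on the prescribed side. By (4) and (5), the later passages last $t_i\ell+O(\log\ell)$ and make the same turn. Since $s_mt_m>1$, the last exit point is within $O(\zeta)$ of $z_{e'}$. This last constant depends only on steps 2–4, and we take it as $C_2$.

Concatenate the stretches using the strong Markov property. From every point of $\bar B(z_e,C_2\zeta)$, with probability at least $\exp[-\ell(\sum(u_it_i-1)^++C\delta)]$, the process returns to this ball at a bounded stopping time $\sigma<\tau$ with
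$$\sigma=\ell\sum t_i+o(\ell),\qquad\int_0^\sigma V(X)=\ell\sum V(p_i)t_i+o(\ell).$$
Apply (1) at a minimum point of $\varphi$ on the ball. This gives
$$\limsup\lambda(D)\sum t_i\le\sum\big[V(p_i)t_i+(u_it_i-1)^+\big]+C\delta,$$
as required.

### 4.3 The lower bound

Now $\zeta=r\ell$. Fix $\delta>0$. Take the boxes so small that, in each doubled box, $|V-V(p)|\le\delta$ and $b'$ is sufficiently close to $b'(p)$. For a path restricted to a time interval $I$, define its *cost*
$$\mathcal C(I)=\int_IV(\gamma)+\sum_{\text{passages }P}(u_P|P|-\ell)^+ .$$
In expressions $C\delta$, the constant depends only on $b$ and $V$.

**Lemma 3.** Let $M$ be sufficiently large and $T=\lceil M\ell\rceil$. For small $r$, every $\zeta$-orbit on $[0,T]$ admits an integer $t_0\in[0,T]$ such that
$$\int_0^{t_0}(V+\operatorname{div}b)(\gamma)+\mathcal C([t_0,T])\ge(\lambda_0-C\delta)T.$$

*Proof.* A *face* is a circuit with no repeated connection and with all turns the same. Its ratio is $\varrho=\prod s_i/u_i$, and it is *neutral* if $\varrho=1$. A neutral face $F$ has times with $s_it_i=u_{i+1}t_{i+1}$, unique up to scale. Put $\mu_F=\sum t_i\delta_{p_i}/\sum t_i$. Taking the times small shows that
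$$\int V\,d\mu_F\ge\lambda_{\rm net}.\tag{6}$$

Fix a large $L$, depending on $\delta$ and the boxes. Constants $C_L$ will not depend on $M$. A *run* is a maximal sequence of complete passages of length at least $L$, joined along connections.

Call a link of a run *free* if $s_iT_i$ and $u_{i+1}T_{i+1}$ are both at least $\ell-2\log\ell$. At every other link, (5) gives
$$\epsilon_i=\epsilon_{i+1},\qquad s_iT_i=u_{i+1}T_{i+1}+O(1),\qquad T_i,T_{i+1}=O(\ell).\tag{7}$$

**Step 1: every run $I$ satisfies $\mathcal C(I)\ge(\lambda_0-C\delta)|I|-C_L\ell$.**

Transits between boxes take time $O(1)\le\delta L$. Up to an error $C\delta|I|$, we may therefore discard them and assign to a passage $P$ at $p$ the cost
$$V(p)|P|+(u_P|P|-\ell)^+\ge\lambda_0|P|-\ell.\tag{8}$$
The inequality holds because $V(p)+u_P\ge\lambda_P$.

Cut the run at its free links into stretches. A stretch always turns the same way. So it either has boundedly many passages or winds around a face. In the second case, by (7), one revolution changes $T_i$ to $\varrho T_i+O(1)$.

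* If $\varrho\ne1$, the passage lengths vary geometrically, because $L$ is large. The whole stretch then lasts $O(\ell)$.
* If $\varrho=1$, each full revolution has mean cost at least $\lambda_0-\delta$, by (6) and (7).

Using (8) for the boundedly many remaining passages, we obtain the claimed estimate for each stretch.

Next consider a stretch bounded by two free links. Its first and last passages last at least $c\ell$. So do all the others, with a smaller $c$. This is clear for a bounded stretch and for $\varrho\neq1$. For $\varrho=1$, halving the passage lengths would take time at least $c\ell^2>T$.

Hence a piece of the run between two free links *on the same connection* has $O(M)$ passages. Along any sequence $r\to0$, a subsequence of the vectors $(T_i/\ell)$ converges to admissible times for a circuit. The cost of such a closed piece is therefore at least $\lambda_{\rm net}\sum T_i-o(\ell)$.

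Start at the first free link and pass to the last free link on the same connection. Then take one stretch, and repeat. There are finitely many connections, so this splits the run into boundedly many closed pieces and stretches. Step 1 follows.

**Step 2: all but $C_L$ runs are ordinary.** Here *ordinary* means that the run is a single stretch on a neutral face and that its first and last passages last $O(L)$.

In the plane, an orbit that meets a transversal segment at two different points is disjoint from $\mathcal R$. Indeed, the resulting Bendixson sack is a trapping region in one direction of time. It follows that a separatrix which is not a connection is disjoint from $\mathcal R$: it leaves $\bar\Omega$, or tends to a hyperbolic sink or source, or meets a transversal repeatedly.

Since $\mathcal R$ is closed and $L$ is large, (P3) bounds the number of runs that begin or end along such a separatrix. Discard these, and also the first and last run. Every remaining run is preceded and followed, along connections, by complete passages shorter than $L$. By (5), its own first and last passages last $O(L)$. In particular its entry point satisfies $e^{-CL}\le|\xi|\le e^{-cL}$.

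Suppose its first turn does not belong to a neutral face. The true orbit of the entry point keeps turning the same way. It either comes close to a separatrix that is not a connection, or goes around a non-neutral face and meets a transversal at two different points. So these entry points lie in a fixed compact set disjoint from $\mathcal R$, and (P3) bounds the number of such runs.

If the first turn belongs to a neutral face, the passage lengths change by $O(1)$ per revolution. Reaching a free link would take time at least $c\ell^2>T$. So the run is ordinary.

**Step 3: conclusion.** It suffices to prove the inequality along a subsequence of any sequence of paths with $r\to0$. Assume that their empirical measures converge.

Call a hyperbolic source or a hyperbolic repelling cycle a *repeller*. There are at most countably many. Suppose the limit measure charges a repeller $\Gamma$. Take a small neighbourhood of $\Gamma$ on whose boundary $b$ points outward. The paths cannot enter it. So they lie in it exactly during an initial interval, and no other repeller is charged. Let $t_0$ be the end of this interval, rounded down. Since $\langle V+\operatorname{div}b\rangle_\Gamma\ge\lambda_P$,
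$$\int_0^{t_0}(V+\operatorname{div}b)(\gamma)\ge(\lambda_0-\delta)t_0-O(1).$$
If no repeller is charged, put $t_0=0$.

From $[t_0,T]$ remove the non-ordinary runs and the incomplete passages. By Steps 1 and 2 and by (8), their total cost is at least $\lambda_0-C\delta$ times their total length, minus $C_L\ell$.

The remainder $S$ consists of boundedly many intervals. So a subsequence of $T^{-1}\int_S\delta_{\gamma(t)}dt$ converges to a finite invariant measure $\mu$, which charges no repeller. Its ergodic components other than saddles have $\chi=0$. On each of them the mean of $V$ is therefore at least $\lambda_P$.

The mass of $\mu$ at a saddle $p$ is the limit, as $r\to0$ and then $L'\to\infty$, of the proportion of time spent in those passages at $p$ that lie in $S$ and are longer than $L'$. Split each ordinary run into revolutions. The passages left over at its end last $O(L)$, so they contribute nothing to this limit. Within a revolution, the passage lengths are proportional to the weights of $\mu_F$, up to $O(1)$. Hence the restriction of $\mu$ to the saddles is a nonnegative combination of the measures $\mu_F$.

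By (6), $\int_SV(\gamma)\ge\lambda_0|S|-o(T)$. Add the three estimates and take $M\ge C_L/\delta$. ∎

We need two probabilistic estimates. First, $\exp\int_0^t\operatorname{div}b(X)$ is the Jacobian of the stochastic flow. So (P2) and a change of variables give, for integers $t\ge0$,
$$\mathbb E_x\big[e^{\int_0^t\operatorname{div}b(X)};\ X_t\in\Omega\big]\le Cr^{-2}.\tag{9}$$
Second, for $t\ge1$,
$$\mathbb P_x\big(X\text{ is a $\zeta$-orbit in the doubled box of $p$ on }[0,t]\big)\le C\zeta r^{-2}e^{-(u-\delta)t}.\tag{10}$$
To see this, fix the noise after time $1$. Consider two solutions that start on a line parallel to the unstable eigenvector and stay in the doubled box. Their difference solves a linear equation with matrix close to $b'(p)$, so it grows at rate at least $u-\delta$. Also $X_1$ lies in a fixed ball of radius $O(\zeta)$. The possible values of $X_1$ thus have area at most $C\zeta e^{-(u-\delta)t}$, and (P2) gives (10).

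Now classify the $\zeta$-orbits by $t_0$ and by the list of passages in $[t_0,T]$ with $u_P|P|>\ell$. For each such passage record its saddle and its endpoints, rounded inward to integers. There are $\ell^{O(M)}=e^{o(\ell)}$ classes. On each class, Lemma 3 gives
$$e^{-\int_0^TV(X)}\le e^{-(\lambda_0-C\delta)T+o(\ell)}\;e^{\int_0^{t_0}\operatorname{div}b(X)}\prod_Pe^{u_P|P|-\ell}.$$
Take expectations using (9), (10) and the Markov property, noting that $\zeta r^{-2}=e^{\ell+o(\ell)}$. By (P1), paths that are not $\zeta$-orbits are negligible. Then (2) yields
$$e^{-\lambda T}\le e^{-(\lambda_0-C\delta)T+3\ell}.$$
Let $D\to0$, then $M\to\infty$, then $\delta\to0$. This proves Theorem B. ∎

## 5. Proof of Theorem C

### 5.1 The drift

Let $\mathbb T=\mathbb R/\mathbb Z$. For a large integer $N$, fixed in §5.2, put
$$a(x)=c_N(1+\cos2\pi x)^N,\quad\int_{\mathbb T}a=1,\qquad q(x,\theta)=8a(x)\cos2\pi\theta .$$
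Define
$$E(\alpha)=-\inf_{x,\theta}\ \inf\operatorname{spec}_{L^2(\mathbb R)}\big(-\partial_t^2+q(x+t,\theta+\alpha t)\big).$$

Averaging the quadratic form over $\theta$ gives $E\ge0$. The inequality
$$\int a(x+t)\psi^2\,dt\le\sum_j\sup_{[j,j+1]}\psi^2\le\tfrac18\int\psi'^2+C\int\psi^2$$
gives $E\le E_*$, with $E_*$ independent of $N$ and $\alpha$. By the IMS localization formula, $-E(\alpha)$ is within $O(l^{-2})$ of the minimum over $(x,\theta)$ of the first Dirichlet eigenvalue on $(0,l)$. Hence $E$ is continuous.

Choose $R$ with $R^2>\max q+E_*$. On $\mathbb T^2\times[-R,R]$ consider
$$\dot x=1,\qquad\dot\theta=\alpha,\qquad\dot z=q(x,\theta)+E(\alpha)-z^2,\qquad V=z.\tag{11}$$
Transport this system to a toroidal shell $\bar\Omega\subset\mathbb R^3$ by the analytic embedding
$$\big((4+w\cos2\pi\theta)\cos2\pi x,\ (4+w\cos2\pi\theta)\sin2\pi x,\ w\sin2\pi\theta\big),\qquad w=2+z/R.$$
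This defines $b_\alpha$ and $V$. The Laplacian remains the Euclidean one. Since $\dot z<0$ near both boundary components, $K$ lies in a compact subset of $\Omega$ independent of $\alpha$.

The last differential equation in (11) is the Riccati equation for $z=\psi'/\psi$, where
$$\psi''=(q+E)\psi.\tag{12}$$
An ergodic measure has exponents $0,\,0,\,-2\int z\,d\mu$. Ruelle's inequality, for the flow or its inverse, gives $h(\mu)=0$. Thus
$$\int Vd\mu+\chi(\mu)-h(\mu)=\Big|\int z\,d\mu\Big|\qquad(\mu\text{ ergodic}).\tag{13}$$

The Euclidean divergence of $b_\alpha$ differs from $-2z$ by the derivative of a smooth function along the flow. Since $J(A)\ge\max(1,\det A)$, every $n$-path satisfies
$$n^{-2}\int_0^{n^2}V(\gamma)+\chi_n(\gamma)\ge n^{-2}\sum_j\Big|\int_{I_j}z\Big|-o(1).\tag{14}$$
By Theorem A(2), $\liminf\lambda(D)\ge0$ for every $\alpha$.

**Rational $\alpha$.** The potential is periodic in $t$, and the infimum defining $E$ is attained at some $(x,\theta)$. There (12) has a positive periodic solution $\psi$. Then $z=\psi'/\psi$ is periodic with mean zero. At its extrema $z^2=q+E<R^2$, so it gives a periodic orbit in $\Omega$. By (13) and Theorem A(1),
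$$\lambda(D)\to0\qquad(\alpha\in\mathbb Q).\tag{15}$$
By approximation, $K\ne\emptyset$ for every $\alpha$.

### 5.2 A positive Lyapunov exponent

Let $S(\theta)$ be the transfer matrix of $\psi''=(q(t,\theta+\alpha t)+E)\psi$ from $t=-\frac12$ to $t=\frac12$. It is entire in $\theta$, and lies in $SL_2(\mathbb R)$ for real $\theta$. Put
$$S_k(\theta)=S(\theta+(k-1)\alpha)\cdots S(\theta),\qquad\mathcal L(y)=\lim_{k\to\infty}\frac1k\int_{\mathbb T}\log\|S_k(\theta+iy)\|\,d\theta .$$
By subharmonicity, $\mathcal L(y)$ is convex in $y$.

Let $S^0$ be the transfer matrix of $\psi''=E\psi$ over time $\frac12$. As $N\to\infty$,
$$S(\theta)\to S^0\begin{pmatrix}1&0\\8\cos2\pi\theta&1\end{pmatrix}S^0,$$
uniformly for $\alpha\in[0,1]$, $E\in[0,E_*]$ and $\theta$ in any horizontal strip.

Choose $y_0$ large, and then $N$ large. On the two lines $\operatorname{Im}\theta=y_0$ and $\operatorname{Im}\theta=2y_0$, the matrix $e^{2\pi i\theta}S(\theta)$ is then as close as we wish to the rank-one matrix
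$$Q=4S^0\begin{pmatrix}0&0\\1&0\end{pmatrix}S^0,\qquad\operatorname{tr}Q=4\,\frac{\sinh\sqrt E}{\sqrt E}\ge4 .$$
Matrices close to $Q$ preserve a thin cone around its range, so their products grow at a rate close to $\log\operatorname{tr}Q$. We may thus arrange that $|\mathcal L(y)-2\pi y-\log\operatorname{tr}Q|\le0.1$ on both lines. By convexity, for every $\alpha$,
$$\mathcal L:=\mathcal L(0)\ge2\mathcal L(y_0)-\mathcal L(2y_0)\ge\log4-0.3>1 .$$

### 5.3 Diophantine frequencies

Suppose that $\operatorname{dist}(j\alpha,\mathbb Z)\ge c/(j\log^2(j+1))$ for all $j\ge1$. Almost every $\alpha$ satisfies this for some $c>0$. Fix a small $\delta>0$. For large $k$ we have two facts.

* By subadditivity and unique ergodicity, $\|S_k(\theta)\|\le e^{k(\mathcal L+\delta)}$ for all real $\theta$.
* By the large deviation theorem for analytic cocycles ([BG]; see [DK] for general matrices), there is $\sigma>0$ such that the set
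$$\mathcal B_k=\{\theta\in\mathbb T:\|S_{2k}(\theta)\|_{HS}<e^{2k(\mathcal L-\delta)}\}$$
has measure at most $e^{-k^\sigma}$.

The set $\mathcal B_k$ has $O(k)$ components. Indeed, the sum of the squared entries of $S_{2k}$, minus $e^{4k(\mathcal L-\delta)}$, is entire and periodic. It is bounded by $e^{Ck}$ on $|\operatorname{Im}\theta|\le2$ and is at least $1$ at some real point. Jensen's formula bounds its number of zeros on $\mathbb T$ by $O(k)$.

Now take an $n$-path and put $k=\lfloor n^{1/4}\rfloor$. Its $(x,\theta)$ component stays within $Cn^2e^{-\sqrt n}$ of an exact linear orbit. Let $t_0\in[0,1)$ be the time at which that orbit has $x=-\frac12$. Put
$$t_i=t_0+ik,\qquad Z_i=\int_{t_i}^{t_{i+1}}z\,dt .$$
The transfer matrix on $[t_i,t_{i+1}]$ is $S_k(\theta_i)$, where $\theta_i=\theta_0+ik\alpha$.

Call $i$ *bad* if $\theta_i\in\mathcal B_k$, and *good* otherwise. The points $\theta_i$ are $n^{-3}$-separated, so each component of $\mathcal B_k$ contains at most one of them. Hence only $O(k)$ indices are bad.

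By Gronwall's lemma, on $[t_i,t_{i+2}]$ the path is within $Cn^2e^{Ck-\sqrt n}$ of an exact solution of (11) over the linear orbit. Such a solution gives the solution $(\psi,\psi')=e^{\int z}(1,z)$ of (12). So, with $A=S_k(\theta_i)$ and $B=S_k(\theta_{i+1})$, there is a unit vector $v$ such that
$$|A^{-1}v|\le Ce^{-Z_i},\qquad|Bv|\le Ce^{Z_{i+1}} .$$
In $SL_2(\mathbb R)$ we have $|A^*v^\perp|=|A^{-1}v|$. Inserting the projections on $v$ and $v^\perp$ between $B$ and $A$ gives
$$\|BA\|\le|Bv|\,\|A\|+\|B\|\,|A^{-1}v| .$$
Therefore, for every good $i$,
$$Z_i\le-k(\mathcal L-4\delta)\qquad\text{or}\qquad Z_{i+1}\ge k(\mathcal L-4\delta).$$

Consider a block of consecutive good indices. Once one $Z_i$ exceeds $-k(\mathcal L-4\delta)$, all later ones in the block are at least $k(\mathcal L-4\delta)$. So each block has at most one transition from negative to positive values. There are only $O(k)=o(n)$ blocks and bad indices. Hence all but $o(n)$ windows satisfy
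$$\Big|\int_{I_j}z\Big|\ge n(\mathcal L-5\delta).$$
By (14) and Theorem A(2), $\liminf\lambda(D)\ge\mathcal L$.

On the other hand, every ergodic $\mu$ projects to Lebesgue measure on $\mathbb T^2$, and $\int z\,d\mu$ is the growth rate of a solution of (12). By Oseledets' theorem it equals $\pm\mathcal L$. So $\lambda_P=\mathcal L$ by (13), and Theorem A(1) gives
$$\lambda(D)\to\lambda_P=\mathcal L>1 .\tag{16}$$
This proves part 1.

### 5.4 Conclusion

For fixed $D$, the eigenvalue depends continuously on $\alpha$. Hence, for each $j\ge1$, the sets
$$\{\alpha:\lambda(D)<1/j\text{ for some }D<1/j\},\qquad\{\alpha:\lambda(D)>1\text{ for some }D<1/j\}$$
are open. They are dense by (15) and (16). Their intersection over all $j$ is residual, which proves part 2.

For $d\ge4$, take $V=0$ and add the equations
$$\dot y_4=(R+z)y_4,\qquad\dot y_i=-y_i\quad(4<i\le d).$$
Use any smooth domain in $\Omega\times(-1,1)^{d-3}$ that contains $K\times\{0\}$ for all $\alpha$. The maximal invariant set is $K\times\{0\}$, and $\chi(\mu)$ increases by $\int(R+z)\,d\mu$. Along pseudo-orbits the propagator $A$ is block triangular, so
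$$J(A)\ge e^{\int(R+z)}\max(1,\det A_{(x,\theta,z)}).$$
Thus (13) and (14) hold with $R$ added to their right sides. The same proof gives $\liminf\lambda(D)=R$ and $\limsup\lambda(D)\ge R+1$ for a residual set of $\alpha$. ∎
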